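\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\I}{\mathbb I}
\newcommand{\J}{\mathbb J}
\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\Sp}{\mathcal S}
\newcommand{\df}{\mathrel{:\equiv}}
\newcommand{\Cut}{\mathsf{Cut}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\con}{\mathsf{con}}
\newcommand{\inn}{\mathsf{inn}}
\newcommand{\core}{\mathsf{core}}
\newcommand{\glob}{\mathsf{glob}}
\newcommand{\Gl}{\mathsf{Gl}}
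\newcommand{\isCat}{\mathsf{isCat}}
\newcommand{\isRezk}{\mathsf{isRezk}}
\newcommand{\isConst}{\mathsf{isConst}}
\newcommand{\isSteady}{\mathsf{isSteady}}
\newcommand{\isEquiv}{\mathsf{isEquiv}}
\newcommand{\isContr}{\mathsf{isContr}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\op}{\mathrm{op}}

\title{Synthetic $(\infty,n)$-category theory with one interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the simplicial type theory of Riehl and Shulman, designed for $(\infty,1)$-categories, already contains a synthetic theory of $(\infty,n)$-categories for all $n\le\infty$. No primitive or axiom is added: $n$ directions are obtained by cutting the interval into $n$ pieces. For finite $n$ we define functor categories and the $(\infty,n+1)$-category of $(\infty,n)$-categories, and we derive directed univalence and a Yoneda Lemma. All definitions have their intended meaning in simplicial objects of every $\infty$-topos.
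\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and overview}

\subsubsection{Synthetic category theory in dimension one}

Simplicial type theory \cite{RS} adds a directed interval $\I$ to homotopy type theory. Being an $(\infty,1)$-category then becomes a property of a type, and every function between such types is a functor. Buchholtz and Weinberger \cite{BW} developed cocartesian fibrations in this language, following Riehl and Verity \cite{RV}. They note two limitations. The theory in \cite{RV} applies to $(\infty,n)$-categories for all $n\le\infty$, whereas theirs concerns $n=1$. Moreover, they lack a universe that is itself a category.

Such universes have since been constructed, but only in dimension one. Gratzer, Weinberger and Buchholtz \cite{GWB26} build the $(\infty,1)$-category of categories in a modal extension of the theory. Its arrows from $A$ to $B$ form the groupoid core of the type $A\to B$. As they point out, nothing better is possible for an $(\infty,1)$-category, whose hom-types are groupoids. To see all natural transformations one needs $2$-cells, and it would seem that one interval cannot provide them.

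\subsubsection{Cutting the interval}

Our starting point is that it can. A point $x:\I$ cuts the interval into $[0,x]$ and $[x,1]$. In the standard model these two pieces are independent intervals, as long as we disregard what happens when $x$ is an endpoint. More precisely, the families over $\I$ with contractible fibers at $0$ and $1$ are exactly the bisimplicial spaces. Cutting at $n-1$ points gives $n$-fold simplicial spaces. All of type theory can be relativized to such families, so every theorem about one interval becomes available in each of $n$ directions.

\subsubsection{Globularity and universes}

This leads at once to $n$-uple categories, such as double categories, but not to $(\infty,n)$-categories. The latter satisfy a globularity condition, which concerns the \emph{vertices} of a type. Their functor categories involve \emph{cores}. Their universe must consist of families that are \emph{constant} in certain directions. Notions of this kind are usually supplied by modalities, since they do not commute with substitution. We find ordinary formulas for them which are correct wherever we need them. The main tool is to quantify over points of the interval. One of these points is always the one along which the context itself varies.

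\subsection{Contributions}

We write $s\E$ for the simplicial objects of an $\infty$-topos $\E$. These are the intended models of the theory.

\begin{thm}[Main Theorem]\label{thm:main}
Simplicial type theory defines, uniformly in $n:\N$, a property $\isCat$ of families over $\Delta^{n-1}$ (for $n\ge1$), an operation $\Fun$ on such families, and subtypes $\Cat_n\subseteq\Cat_n^+$ of the universe over $\Delta^n$. They have the following meaning in every $s\E$.
\begin{enumerate}
\item The families satisfying $\isCat$ are exactly the $(\infty,n)$-categories in $\E$. Functions between them are functors, their hom-types are their hom-categories, and $\Fun$ forms functor categories. There is likewise a type whose global elements are the $(\infty,\infty)$-categories.
\item $\Cat_n$ is the $(\infty,n+1)$-category of small $(\infty,n)$-categories. Every map into $\Cat_n^+$ from an $(\infty,n+1)$-category factors through it, and $\Cat_n=\Cat_n^+$ for $n\le1$.
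\end{enumerate}
Furthermore, the theory proves the following without additional axioms.
\begin{enumerate}\setcounter{enumi}{2}
\item Directed univalence: $\hom(A,B)\simeq(A\to B)$ for all $A,B:\Cat_n^+$.
\item The Yoneda Lemma for families valued in $\Cat_n^+$.
\end{enumerate}
\end{thm}

For $n=1$ this gives the $(\infty,2)$-category of $(\infty,1)$-categories, with hom-types equal to function types. For $n\ge2$ the function type between two $(\infty,n)$-categories is an $n$-uple category, and $\Fun$ is its globular part. This accounts for the difference between $\Cat_n^+$ and $\Cat_n$.

Parts (1) and (2) are statements about the models. In particular, we verify the Segal, completeness and globularity conditions for $\Cat_n$ semantically and do not claim that they are derivable. For $n=\infty$ we define the categories but construct no universe.

\subsection{Structure of the paper}

Section~\ref{sec:expo} recalls the type theory and its semantics. Section~\ref{sec:cut} produces $n$ intervals from one. Section~\ref{sec:const} works with a single interval and gives the formulas for vertices, cores and constant families. Section~\ref{sec:ncat} applies them in all directions at once and proves part (1) of the Main Theorem. Parts (2) and (3) are proved in Section~\ref{sec:univ}, and part (4) in Section~\ref{sec:yoneda}.

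\subsection{Related work}

Directed univalence for groupoids was obtained by Weaver--Licata \cite{WL} in a bicubical model, by Gratzer--Weinberger--Buchholtz \cite{GWB24} in modal type theory, and by Cavallo--Riehl--Sattler \cite{CRS} in every $s\E$. We use the last result, equivalently Martini's \cite{Mar}, in our semantic arguments. The gluing family of Section~\ref{sec:univ} is the one from \cite{WL,GWB24}. Cores and opposites are introduced as modalities in \cite{GWB24,GWB25}, and Myers--Riley \cite{MR} study several commuting modalities of this kind. In the modal theories one can also describe higher categories analytically, as diagrams of groupoids. Here they are types.

Our model of $(\infty,n)$-categories is Barwick's \cite{Bar,BSP}. Encoding functors by left fibrations in one direction goes back to Boavida de Brito \cite{BdB} and Rasekh \cite{Ras}; see also Nuiten \cite{Nui}. The globular part of an $n$-uple category is considered by Haugseng \cite{Hau}, and the enriched Yoneda Lemma is due to Hinich \cite{Hin}. We claim no novelty for these analytic facts. The description of simplicial sets over $\Delta^1$ as augmented bisimplicial sets is Joyal's \cite{Joy}. Open and closed modalities were used by Uemura \cite{Uem} to encode diagrams of toposes in type theory.

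\section{Exposition of simplicial type theory}\label{sec:expo}

We fix the theory, its models, and a way to compute in them.

\subsection{The type theory}

We use Martin-L\"of type theory with univalent universes, natural numbers and pushouts, and hence propositional truncation. As in \cite{GWB26}, the computation rules of higher inductive types need only hold up to identifications, and we allow the same for $\N$. A \emph{strict interval} is a set with a total order, a least element $0$ and a greatest element $1$, such that $0\ne1$. \emph{Simplicial type theory} postulates one strict interval $\I$. This is the formulation proposed in \cite[\S2.4]{BW}, in which extension types are read as fibers of restriction maps.

The type $\hom_A(a,b)$ consists of the maps $\I\to A$ with endpoints $a$ and $b$. Segal and Rezk types are defined as in \cite{RS}, and both form exponential ideals. A family $P:B\to\U$ is \emph{covariant} if evaluation $\prod_tP(u\,t)\to P(u\,0)$ is an equivalence for every $u:\I\to B$.

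A proposition $\phi$ determines the \emph{open modality} $X\mapsto(\phi\to X)$ and the \emph{closed modality} $X\mapsto\phi*X$, where $*$ is the join. Both preserve pullbacks. The modal types of the closed modality are those that are contractible when $\phi$ holds. We say that $f$ is an equivalence \emph{away from $\phi$} if $\phi*f$ is an equivalence.

We will use the \emph{fracture theorem} \cite[\S3.4]{RSS}. It says that the universe is equivalent to the type of triples consisting of an open-modal type $O$, a closed-modal type $Z$ and a map $Z\to\phi*O$. A type $X$ corresponds to $O=(\phi\to X)$ and $Z=\phi*X$, and it is recovered as the pullback $Z\times_{\phi*O}O$.

\subsection{Semantics in simplicial objects}\label{ssec:sem}

The theory is interpreted in $s\E$ with $\I=\Delta^1$ \cite{RS,Sh19,Wei}. Types in a context $\Gamma$ are objects over $\Gamma$, and universes are object classifiers. \emph{Small} refers to a fixed universe $\U$. An object is a Rezk type exactly when it is a complete Segal object, which we call a \emph{category in $\E$}. A simplicial object is \emph{discrete} if all its structure maps are invertible. Subobjects of discrete objects are discrete.

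A \emph{stage} of $\Gamma$ is a map $\sigma:\Delta^m\times E\to\Gamma$ with $E\in\E$. For a family $A\to\Gamma$ we put
\[
A[\sigma]:=A_m\times_{\Gamma_m}E\ \in\ \E_{/E}.
\]
A map of families is invertible if and only if it is invertible at all stages. We write $\sigma|K$ for the restriction of $\sigma$ to the face spanned by $K\subseteq[m]$.

Locally on $E$, an element $t:\I$ at the stage $\sigma$ is a monotone map $[m]\to[1]$. The propositions $t=0$ and $t=1$ are then the faces spanned by $t^{-1}(0)$ and $t^{-1}(1)$. More generally, suppose that a proposition $\phi$ pulls back along $\sigma$ to $L\times E$ for a subcomplex $L\subseteq\Delta^m$. Since colimits are computed levelwise,
\begin{equation}\label{eq:stage}
(\phi\to A)[\sigma]\simeq\lim_{K\text{ face of }L}A[\sigma|K],
\qquad
(\phi*A)[\sigma]\simeq\begin{cases}1&\text{if }L=\Delta^m,\\A[\sigma]&\text{otherwise.}\end{cases}
\end{equation}

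A family is a \emph{left fibration} if every $A[\sigma]\to A[\sigma|\{0\}]$ is invertible. These are the covariant families, and \emph{right fibrations} are dual. A family is \emph{inner} if every $A[\sigma]$ is the limit of its restrictions to the vertices and edges of the spine of $\Delta^m$.

\begin{thm}[The category of left fibrations, \cite{Mar,CRS}]\label{thm:omega}
Let $\F$ be an $\infty$-topos, and let $\Omega\subseteq\U$ be the subobject in $s\F$ that classifies left fibrations. Then $\Omega$ is a large category in $\F$. Its value at $Z\in\F$ is the $\infty$-category of small families over $Z$. The arrow corresponding to a left fibration over $\Delta^1\times Z$ is its transport map.
\end{thm}

\subsection{Higher categories as multisimplicial objects}

Let $s^n\E$ be the $\infty$-topos of $n$-fold simplicial objects, with levels indexed by $(m_1,\dots,m_n)$. Singling out a direction $k$ presents it as $s(s^{n-1}\E)$. Everything in Section~\ref{ssec:sem} therefore applies in each direction.

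An \emph{$n$-uple category} is an object that is a category in each direction. It is \emph{globular} if, for all $j<l$, its part with $m_j=0$ is discrete in direction $l$. An \emph{$(\infty,n)$-category in $\E$} is a globular $n$-uple category. These are Barwick's $n$-fold complete Segal objects; see \cite[\S2]{JFS} for this form of the completeness condition.

\section{Cutting the interval}\label{sec:cut}

This section shows that a theory with $n$ intervals is contained in the theory with one. We first treat the syntax and then identify what it describes.

\subsection{Definition and basic properties}

\begin{defn}[Cuts]
For $n\ge1$, let $\Cut_n$ be the type of chains $0=x_0\le x_1\le\dots\le x_n=1$ in $\I$. It is a copy of the simplex $\Delta^{n-1}$. For $x:\Cut_n$ and $1\le k\le n$ define
\begin{gather*}
\J_k\df\sum_{t:\I}(x_{k-1}\le t\le x_k),\qquad
\delta(x)\df\exists k.\,(x_{k-1}=x_k),\\
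\U_x\df\sum_{A:\U}\big(\delta(x)\to\isContr(A)\big).
\end{gather*}
The types in $\U_x$ are called \emph{admissible}. We write $\bigcirc A\df\delta(x)*A$ for the reflection onto them.
\end{defn}

\begin{prop}[Relativization]\label{prop:rel}
In the context of $n$ and $x:\Cut_n$, the admissible types interpret type theory with $n$ strict intervals $\bigcirc\J_1,\dots,\bigcirc\J_n$.
\end{prop}

\begin{proof}
This is the inner model of a left exact modality \cite{RSS,CoRuSa}. Admissible types are closed under sums, products and identity types. The universe $\U_x$ is univalent. It is admissible because the type of contractible types is contractible. The reflections of the empty type, of $\N$ and of pushouts satisfy their induction principles for admissible families.

Each $\J_k$ is a total order with endpoints $x_{k-1}$ and $x_k$. The reflection preserves finite limits and sends disjunctions to disjunctions of the inner model. Hence $\bigcirc\J_k$ is a bounded total order there. The identity type of its endpoints is $\bigcirc(x_{k-1}=x_k)\simeq\delta(x)$, which is the empty type of the inner model.
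\end{proof}

Thus every definition and theorem of simplicial type theory has a version \emph{in direction $k$}. We mark it by a subscript or superscript $k$. For admissible $A$ we have $(\bigcirc\J_k\to A)\simeq(\J_k\to A)$. So an arrow in direction $k$ is simply a map out of the $k$-th piece of the interval.

\subsection{Semantics of cuts}

\begin{thm}[Cuts are multisimplicial]\label{thm:cut}
In $s\E$, the admissible families over $\Cut_n$ form a subtopos of $s\E_{/\Cut_n}$ equivalent to $s^n\E$. The equivalence takes $\bigcirc\J_k$, with its order and endpoints, to the interval in direction $k$.
\end{thm}

\begin{proof}
An $m$-simplex of $\Cut_n$ is a chain $0=x_0\le\dots\le x_n=1$ of monotone maps $[m]\to[1]$. Put
\[
B_k:=\{i\in[m]\mid x_{k-1}(i)=0,\ x_k(i)=1\}.
\]
Then $[m]$ is the ordinal sum of $B_n,\dots,B_1$, in this order, and each such decomposition arises from exactly one chain. So the category $\mathcal D$ of simplices of $\Cut_n$ is the category of $n$-tuples of finite linear orders, not all empty. The slice $s\E_{/\Cut_n}$ is the $\infty$-category of functors $\mathcal D^{\op}\to\E$.

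The proposition $\delta(x)$ holds at a simplex exactly when some block is empty. The remaining simplices form the full subcategory $\Delta^{\times n}\subseteq\mathcal D$. A tuple with an empty block receives no map from this subcategory. Therefore right Kan extension along the inclusion is extension by terminal objects. It is fully faithful, and its image consists of the admissible families. Its left adjoint is restriction, which is left exact and agrees with $\bigcirc$ by \eqref{eq:stage}.

Finally, a monotone map $t$ with $x_{k-1}\le t\le x_k$ is $1$ on $B_1,\dots,B_{k-1}$ and $0$ on $B_{k+1},\dots,B_n$. On $B_k$ it is an arbitrary monotone map. So $\J_k$ restricts to the presheaf $(B_1,\dots,B_n)\mapsto\operatorname{Hom}(B_k,[1])$, with the pointwise order.
\end{proof}

The inner model of a left exact modality is interpreted by the corresponding subtopos \cite[Appendix A]{RSS}. We may therefore compute the meaning of relativized definitions in $s^n\E$, and we do so from now on.

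\begin{rem}
Cavallo, Riehl and Sattler ask what structure an arrow in the full universe $\U$ carries \cite[\S1.2]{CRS}. Since $\hom_\U(1,1)\simeq\prod_{x:\Cut_2}\U_x$, a global arrow from the unit type to itself is an arbitrary small bisimplicial object.
\end{rem}

\section{Constant families}\label{sec:const}

In this section there is one interval, and the model is $s\E$ for an arbitrary $\E$. Each formula below is a proposition about a single type or element. Nevertheless, it detects how that type or element varies over the context.

\subsection{Covariant and inner types}

\begin{defn}
For a type $A$ we define three propositions. The maps in them are the diagonal maps $a\mapsto\lambda p.a$.
\begin{itemize}
\item $\cov(A)$: for all $t:\I$, the map $A\to((t=0)\to A)$ is an equivalence away from $t=1$.
\item $\con(A)$: for all $t:\I$, the map $A\to((t=1)\to A)$ is an equivalence away from $t=0$.
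\item $\inn(A)$: for all $t\le s$, the map $A\to((t=0\vee s=1)\to A)$ is an equivalence away from $s=t$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:cov}
A family $A\to\Gamma$ satisfies $\cov$, $\con$ or $\inn$ if and only if it is, respectively, a left fibration, a right fibration or inner.
\end{lem}

\begin{proof}
By \eqref{eq:stage}, $\cov(A)$ says that $A[\sigma]\to A[\sigma|K]$ is invertible for every stage $\sigma$ and every nonempty initial segment $K$. By two-out-of-three it suffices to take $K=\{0\}$. The case of $\con$ is dual.

Monotone maps $t\le s$ divide $[m]$ into consecutive blocks $L=s^{-1}(0)$, $M$ and $R=t^{-1}(1)$. They are equal exactly when $M$ is empty. So $\inn(A)$ says that
\[
A[\sigma]\to A[\sigma|L\cup M]\times_{A[\sigma|M]}A[\sigma|M\cup R]
\]
is invertible whenever $M\ne\emptyset$. Taking $M$ to be a singleton gives the spine condition by induction on $m$. Conversely, if $A$ is inner, both sides are the limit over the spine.
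\end{proof}

\subsection{Vertices}

\begin{defn}
For a proposition $P$, put
\[
\sharp P\df\exists\,(r:\N)\,(t:\I^r).\ \Big(\prod_{i}(t_i=0\vee t_i=1)\Big)\to P.
\]
\end{defn}

\begin{lem}\label{lem:sharp}
The proposition $\sharp P$ holds at a stage $\sigma$ if and only if $P$ holds at each vertex $\sigma|\{i\}$.
\end{lem}

\begin{proof}
Locally on $E$, a witness is a list of monotone maps $t_i:[m]\to[1]$ such that $P$ holds on the union of those faces on which every $t_i$ is constant. This union always contains the vertices. If the list contains all monotone maps, it consists of the vertices alone.
\end{proof}

\subsection{Cores and constancy}

\begin{defn}[Steady elements and cores]
For a type $C$ and $c:C$, put
\begin{align*}
\isSteady(c)&\df\prod_{y:C}\cov(\hom(c,y))\times\con(\hom(y,c)),\\
\core(C)&\df\sum_{c:C}\isSteady(c),\\
\isConst(C)&\df\isRezk(C)\times\inn(C)\times\cov(\core(C))\times\con(\core(C)).
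\end{align*}
\end{defn}

Suppose that $C\to\Gamma$ satisfies $\isRezk$ and $\inn$, and let $\sigma$ be a stage. The pullback $C_\sigma$ of $C$ along $\sigma$ is a Segal object by Lemma~\ref{lem:cov}. It is complete, because its isomorphisms lie in the fibers over vertices. Taking sections over $E'\to E$ gives an $\infty$-category $C_\sigma(E')$ over $[m]$, and we reason in these.

An arrow $c\to c'$ over $i\le j$ is \emph{locally cocartesian} if $\hom(c',z)\to\hom(c,z)$ is invertible for all $z$ over $j$. It is \emph{cocartesian} if this holds for all $z$ over any $l\ge j$. We use these terms, and their duals, only for arrows that keep the property under every further restriction $E''\to E'$. An element of $C$ at the stage $\sigma$ is a section $c_0\to\dots\to c_m$ of $C_\sigma(E)\to[m]$.

\begin{lem}\label{lem:steady}
Such a section is steady if and only if every edge $c_i\to c_j$ is locally cocartesian and locally cartesian. In that case every edge is cocartesian.
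\end{lem}

\begin{proof}
By duality it suffices to analyze the factor $\cov(\hom(c,y))$. Restrict along some $\alpha:[k]\to[m]$ and $E'\to E$, keep the name $c$ for the restricted section, and let $y$ be another section over $\alpha$. The elements of $\hom(c,y)$ at this stage form the mapping space in the $\infty$-category of sections,
\[
\hom(c_0,y_0)\times_{\hom(c_0,y_1)}\hom(c_1,y_1)\times_{\hom(c_1,y_2)}\dots\times_{\hom(c_{k-1},y_k)}\hom(c_k,y_k).
\]
By Lemma~\ref{lem:cov}, the condition is that the projection to $\hom(c_0,y_0)$ is invertible for all such data.

If the edges of $c$ are locally cocartesian, all maps $\hom(c_{i+1},y_{i+1})\to\hom(c_i,y_{i+1})$ are invertible, and so is the projection. Conversely, take $k=1$ and let $y$ be an arbitrary arrow $h:c_0\to z$ with $z$ over $\alpha(1)$. The fiber of the projection over the identity of $c_0$ is the fiber of $\hom(c_1,z)\to\hom(c_0,z)$ over $h$. So this map is invertible.

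For the last claim, let $i\le j\le l$ and let $z$ lie over $l$. In
\[
\hom(c_l,z)\to\hom(c_j,z)\to\hom(c_i,z)
\]
the first map and the composite are invertible. Hence so is the second map.
\end{proof}

We call a family $C\to\Gamma$ a \emph{constant family of categories} if each $C_\sigma$ has the form $\Delta^m\times D$ for a category $D$ in $\E_{/E}$.

\begin{thm}[Constancy and cores are definable]\label{thm:const}
\leavevmode
\begin{enumerate}
\item A family satisfies $\isConst$ if and only if it is a constant family of categories.
\item For $C_\sigma=\Delta^m\times D$ we have $\core(C)_\sigma=\Delta^m\times D_0$. In particular, $\core$ computes the groupoid core of every category in $\E$.
\item The subobject of $\U$ defined by $\isConst$ is discrete.
\end{enumerate}
\end{thm}

\begin{proof}
An arrow of $[m]\times D$ is locally cocartesian, or locally cartesian, exactly when its component in $D$ is invertible. As $D$ is complete, Lemma~\ref{lem:steady} gives (2). It follows that constant families of categories satisfy $\isConst$.

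Conversely, assume $\isConst(C)$. Since $\core(C)$ is a left fibration, every object over $i$ begins a steady section over $\{i,\dots,m\}$. By Lemma~\ref{lem:steady}, $C_\sigma\to[m]$ is then a cocartesian fibration whose cocartesian arrows are locally cartesian. Its transport functors are therefore fully faithful. Since $\core(C)$ is a right fibration, every object over $j$ ends a steady section over $\{0,\dots,j\}$. So the transport functors are also essentially surjective.

Let $D(E')$ be the $\infty$-category of cocartesian sections of $C_\sigma(E')\to[m]$. This is functorial in $E'$, and evaluation at $0$ identifies $D$ with the fiber over $0$. The evaluation map $[m]\times D\to C_\sigma$ preserves cocartesian arrows and is invertible on fibers. Hence it is an equivalence, which proves (1).

For (3), we must show that the degeneracy map from level $0$ to level $m$ is invertible. It is surjective by (1). An equivalence $\Delta^m\times D\simeq\Delta^m\times D'$ over $\Delta^m\times E$ is a diagram $[m]\to(D')^D$. It preserves cocartesian arrows, so its edges are natural isomorphisms. Since $(D')^D$ is complete, the space of these diagrams is the space of equivalences $D\simeq D'$. So the degeneracy map is also a monomorphism.
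\end{proof}

\begin{rem}
There is no conflict with Shulman's theorem that internal coreflections are degenerate \cite[Theorem 4.1]{Sh18}. We claim a universal property for $\core$ only on constant families of categories.

Completeness is essential here. Let $X$ be the nerve of a group with an element $g\ne1$, regarded as a levelwise discrete simplicial space. The natural isomorphism with component $g$ defines an automorphism of $\Delta^1\times X$ over $\Delta^1$. It takes the degenerate section to the edge $g$. By univalence, no formula in $X$ and an element of $X$ can distinguish these two sections.
\end{rem}

\section{Synthetic $n$-categories}\label{sec:ncat}

We now fix $x:\Cut_n$ and use the formulas of Section~\ref{sec:const} in every direction. All types are admissible. Products over directions are products over finite types, so the definitions are uniform in $n$.

\subsection{Definition and characterization}

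\begin{defn}[$n$-categories]
An admissible type $X$ is an \emph{$n$-category} if
\[
\isCat(X)\df\Big(\prod_k\isRezk_k(X)\Big)\times\prod_{j<l}\ \prod_{v:\J_l\to X}\sharp_j\big(\exists a.\ v=\lambda t.a\big).
\]
\end{defn}

In words, $X$ is a Rezk type in each direction, and an arrow in a higher direction is trivial at the vertices of each lower direction.

\begin{thm}[Correctness of the definition]\label{thm:ncat}
Under Theorem~\ref{thm:cut}, the admissible families over $\Cut_n$ that satisfy $\isCat$ are exactly the $(\infty,n)$-categories in $\E$. Fiberwise functions between them are functors. For objects $a,b$ of such an $X$, the type $\hom^1_X(a,b)$ is discrete in direction $1$. In the other directions it is the $(\infty,n-1)$-category of arrows from $a$ to $b$.
\end{thm}

\begin{proof}
The first factor of $\isCat(X)$ says that $X$ is an $n$-uple category. Given this, the map $X\to X^{\J_l}$ is a monomorphism, by completeness in direction $l$. By Lemma~\ref{lem:sharp}, the second factor says that this monomorphism is invertible in all levels with $m_j=0$. Equivalently, the part of $X$ with $m_j=0$ has only invertible arrows in direction $l$. By completeness this means that it is discrete in that direction, which is globularity.

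Functors are by definition the maps in $s^n\E$. The hom-types of a Segal type are discrete \cite[Proposition 8.13]{RS}. The level $m_1=0$ of $\hom_X^1(a,b)$ is the fiber of $X_{1,\bullet}\to X_{0,\bullet}\times X_{0,\bullet}$ over $(a,b)$, as required.
\end{proof}

\subsection{Functor categories}

The function type between $n$-categories is an $n$-uple category. For $n\ge2$ it need not be globular, so we pass to a subtype.

\begin{defn}[Globular part]
For admissible types $X$ and $Y$, put
\[
\glob(Y)\df\sum_{y:Y}\prod_{j<l}\sharp_j\,\isSteady_l(y),\qquad
\Fun(X,Y)\df\glob(X\to Y).
\]
\end{defn}

\begin{prop}[Universal property of the globular part]\label{prop:glob}
Let $Y$ be an $n$-uple category in $\E$.
\begin{enumerate}
\item The subobject $\glob(Y)$ is an $(\infty,n)$-category, and every map to $Y$ from an $(\infty,n)$-category factors through it.
\item For objects $y,y'$ of $Y$, the type $\hom^1_{\glob(Y)}(y,y')$ is the globular part of $\hom^1_Y(y,y')$ with respect to the directions $2,\dots,n$.
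\end{enumerate}
\end{prop}

\begin{proof}
By Theorem~\ref{thm:const}(2), $\core_l(Y)\subseteq Y$ consists of the cells that are degenerate in direction $l$. It is an $n$-uple category, discrete in direction $l$. By Lemma~\ref{lem:sharp}, a cell lies in $\glob(Y)$ if and only if, for all $j<l$, its vertices in direction $j$ lie in $\core_l(Y)$.

Fix a direction $k$ and a cell with $m_k\ge1$. It lies in the Segal subobject $\core_l(Y)$ if and only if the edges of its spine in direction $k$ do. The same then holds for $\glob(Y)$. Indeed, for $j\ne k$ taking vertices commutes with taking the spine, and for $j=k$ all vertices lie on the spine. So $\glob(Y)$ is Segal in each direction. It is complete, since an isomorphism in it is an isomorphism in $Y$ and hence the identity of its source. Its part with $m_j=0$ is contained in $\core_l(Y)$, and so is discrete in direction $l$.

In a globular object, every cell with $m_j=0$ is degenerate in direction $l$. Maps preserve degenerate cells, which gives the factorization in (1).

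For (2), consider a cell with $m_1=1$ whose two vertices in direction $1$ are the degenerate cells on $y$ and $y'$. It satisfies the conditions with $j=1$ automatically. The remaining conditions define the globular part in the other directions.
\end{proof}

\begin{cor}[Functor categories]\label{cor:fun}
For $(\infty,n)$-categories $X$ and $Y$, the type $\Fun(X,Y)$ is their exponential in the $\infty$-category of $(\infty,n)$-categories in $\E$.
\end{cor}

\begin{proof}
Rezk types form an exponential ideal, so $Y^X$ is an $n$-uple category. For an $(\infty,n)$-category $Z$, Proposition~\ref{prop:glob} gives $\Map(Z,\glob(Y^X))\simeq\Map(Z\times X,Y)$.
\end{proof}

\subsection{Infinite dimension}

To compare different values of $n$, let $X:\prod_{x:\Cut_n}\U_x$. For $x:\Cut_{n+1}$ put
\[
(\iota X)(x)\df\bigcirc\prod_{p:x_n=1}X(x_0,\dots,x_n).
\]
At a simplex with nonempty blocks $B_1,\dots,B_{n+1}$, the proposition $x_n=1$ is the face spanned by $B_1\cup\dots\cup B_n$. The value of $\iota X$ there is thus $X(B_1,\dots,B_n)$. So $\iota$ adds a discrete direction. The analogous formula inserts one at any other position.

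\begin{defn}[$\omega$-categories]
An \emph{$\omega$-category} is a sequence $(X_n)_{n\ge1}$, where $X_n$ is a family of $n$-categories over $\Cut_n$, together with fiberwise equivalences $\iota X_n\simeq\core_{n+1}(X_{n+1})$.
\end{defn}

\begin{prop}\label{prop:omega}
In $s\E$, the global elements of the type of $\omega$-categories are the small $(\infty,\infty)$-categories in $\E$. That is, they form the limit of the spaces of small $(\infty,n)$-categories along the functors that discard noninvertible top-dimensional cells.
\end{prop}

\begin{proof}
Products over $\N$ are interpreted as countable products. By Theorem~\ref{thm:const}(2), $\core_{n+1}(X_{n+1})$ is obtained by adding a discrete direction to the level $m_{n+1}=0$ of $X_{n+1}$. This level is the underlying $(\infty,n)$-category. Adding a discrete direction is fully faithful, so the claim follows from Theorem~\ref{thm:ncat}.
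\end{proof}

Theorem~\ref{thm:ncat}, Corollary~\ref{cor:fun} and Proposition~\ref{prop:omega} prove part (1) of the Main Theorem.

\section{Universes of $n$-categories}\label{sec:univ}

We cut the interval once more and use the new direction for arrows between types. A family that is covariant in this direction may have arbitrary structure in the others. This is what allows its hom-types to be whole function types.

\subsection{Gluing in one direction}

We begin with a single interval. For $t:\I$ and a type $X$, abbreviate
\[
O_tX\df((t=0)\to X),\qquad R_tX\df((t=1)\to X),\qquad Q_tX\df(t=1)*X.
\]
Since $0\ne1$, the type $O_tX$ is $Q_t$-modal. We obtain a natural map $\theta_t:Q_tX\to O_tX$, and $\cov(X)$ says that every $\theta_t$ is an equivalence. The units of the modalities give a natural map $\eta_X:X\to\prod_tQ_tR_tX$. Define
\[
\Sp\df\sum_{X:\U}\cov(X)\times\prod_{s:\I}\isEquiv(\eta_{O_sX}).
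\]
For $f:A\to B$ put $\Gl_f(t)\df O_tA\times_{O_tB}B$. This is an arrow in $\U$ from $A$ to $B$.

\begin{lem}\label{lem:Ssem}
In $s\E$, the map $\eta_X$ is invertible for every family $X$. Hence $\Sp$ denotes the category $\Omega$ of Theorem~\ref{thm:omega}.
\end{lem}

\begin{proof}
The value of $\prod_tQ_tR_tX$ at a stage $\sigma$ is the object of sections of $Q_tR_tX$ over the prism $\Delta^m\times\Delta^1$. The prism is glued from top-dimensional simplices $p_0,\dots,p_m$. The simplex $p_i$ has the vertices $0,\dots,i$ over $t=0$ and $i,\dots,m$ over $t=1$. It meets $p_{i+1}$ in the face $q_i$ with the vertices $0,\dots,i$ over $t=0$ and $i+1,\dots,m$ over $t=1$.

By \eqref{eq:stage}, the value at $p_i$ is $X[\sigma|\{i,\dots,m\}]$, and restriction from $p_{i+1}$ to $q_i$ is invertible. So the object of sections is the value at $p_0$, namely $X[\sigma]$, and $\eta_X$ is inverse to this identification. Now apply Lemma~\ref{lem:cov}.
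\end{proof}

\begin{lem}\label{lem:glue}
Simplicial type theory proves the following.
\begin{enumerate}
\item $\Sp$ is closed under pullbacks and under each $O_s$.
\item Every family valued in $\Sp$ is covariant.
\item For $A,B:\Sp$, the map $f\mapsto\Gl_f$ is an equivalence $(A\to B)\simeq\hom_\Sp(A,B)$. Its inverse is covariant transport.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The maps $\theta$ and $\eta$ are natural transformations between operations that preserve pullbacks. This gives the first claim. Now let $X:\Sp$ and $s:\I$. By totality, each $O_{s'}O_sX$ is merely equivalent to $O_sX$ or to $O_{s'}X$. So the condition on $\eta$ passes to $O_sX$.

To see that $\theta_t$ is invertible on $O_sX$, distinguish two cases. If $t\le s$, then $O_sX$ is both $O_t$-modal and $Q_t$-modal, and we are done. If $s\le t$, the unit $X\to O_sX$ is inverted by $O_t$, because $t=0$ implies $s=0$. It is also inverted by $Q_t$, because $O_sX\simeq Q_sX$ and $Q_t$-modal types are $Q_s$-modal. The claim then follows from the invertibility of $\theta_t$ on $X$.

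(2) Let $P:\I\to\Sp$. The fracture theorem for the proposition $t=1$ gives
\[
\prod_tP(t)\ \simeq\ \Big(\prod_tQ_tP(t)\Big)\times_{\prod_tQ_tR_tP(1)}\Big(\prod_tR_tP(1)\Big).
\]
The last factor is $P(1)$, and its map to the base is $\eta_{P(1)}$. This map is invertible, as $O_0P(1)\simeq P(1)$. Hence
\[
\prod_tP(t)\simeq\prod_tQ_tP(t)\simeq\prod_tO_tP(t)\simeq P(0),
\]
and the composite is evaluation at $0$.

(3) For $t:\I$, let $D_t$ be the type of all $X:\U$ on which $\theta_t$ is invertible, equipped with identifications $(t=0)\to(X=A)$ and $(t=1)\to(X=B)$. Then $\prod_tD_t$ is the type of arrows $P$ in $\U$ from $A$ to $B$ such that $\theta_t$ is invertible on $P(t)$ for each $t$. It contains $\hom_\Sp(A,B)$ as a subtype.

Fracture $X$ at $t=1$ into an open part $O$, a closed part $Z$ and a map $Z\to Q_tO$. When $t=1$ we have $X\simeq O$. An open-modal type is determined by its value under this assumption, so $O$ together with the second identification is uniquely $R_tB$. When $t=0$ we have $X\simeq Z$, and $\theta_t$ is invertible exactly when $Z$ is $O_t$-modal. So $Z$ together with the first identification is uniquely $O_tA\simeq Q_tA$. Only the map remains, and
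\[
D_t\simeq(Q_tA\to Q_tR_tB)\simeq(A\to Q_tR_tB).
\]
Taking the product over $t$ and using that $\eta_B$ is invertible, we get $\prod_tD_t\simeq(A\to B)$.

The arrow corresponding to $f$ has the value $Q_tA\times_{Q_tR_tB}R_tB$ at $t$. By the fracture square of $B$, this is $Q_tA\times_{Q_tB}B\simeq\Gl_f(t)$. It lies in $\Sp$ by (1). So $\hom_\Sp(A,B)$ is all of $\prod_tD_t$. Finally, each $a:A$ gives a section $t\mapsto(\lambda p.a,\,f\,a)$ of $\Gl_f$ from $a$ to $f\,a$. Hence transport along $\Gl_f$ is $f$.
\end{proof}

\subsection{Definition and directed univalence}

Fix $n\ge0$ and $x:\Cut_{n+1}$, and number the directions $0,1,\dots,n$. Below, $\isCat$ refers to the directions $1,\dots,n$.

\begin{defn}[The universes]
Put
\[
\Cat_n^+\df\sum_{A:\Sp_0}\sharp_0\Big(\isCat(A)\times\prod_{k\ge1}\isConst_k(A)\Big),\qquad
\Cat_n\df\glob(\Cat_n^+).
\]
Here $\Sp_0$ is $\Sp$ in direction $0$, and $\glob$ refers to all $n+1$ directions.
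\end{defn}

\begin{thm}[Directed univalence in all dimensions]\label{thm:dua}
Simplicial type theory proves that, for all $n$ and all $A,B:\Cat_n^+$, covariant transport is an equivalence
\[
\hom^0_{\Cat_n^+}(A,B)\simeq(A\to B).
\]
\end{thm}

\begin{proof}
By Proposition~\ref{prop:rel}, Lemma~\ref{lem:glue} holds in direction $0$. It remains to see that $\Cat_n^+$ is a full subtype of $\Sp_0$ in that direction. This is true of any subtype defined by a predicate $\sharp P$. Indeed, let $u$ be an arrow with $\sharp P(u\,0)$ and $\sharp P(u\,1)$, and let $t$ be a point of the interval. Concatenate the two witnessing lists and append $t$. If all entries are endpoints, then $P(u\,0)$ and $P(u\,1)$ hold and $t$ is $0$ or $1$. So $P(u\,t)$ holds, and the list witnesses $\sharp P(u\,t)$.
\end{proof}

\subsection{Characterization of the universes}

\begin{thm}[The $(\infty,n+1)$-category of $(\infty,n)$-categories]\label{thm:catn}
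The following hold in $s\E$.
\begin{enumerate}
\item $\Cat_n^+$ is a large $(n+1)$-uple category, and $\Cat_n$ is a large $(\infty,n+1)$-category. They coincide for $n\le1$.
\item The objects of $\Cat_n$ are the small $(\infty,n)$-categories. For objects $A,B$ we have $\hom^0_{\Cat_n}(A,B)\simeq\Fun(A,B)$, and composition is composition of functions.
\item Let $C$ be an $(\infty,n+1)$-category. Every map $C\to\Cat_n^+$ factors through $\Cat_n$. Such maps classify the small families over $C$ that are left fibrations in direction $0$ and whose fibers over objects are $(\infty,n)$-categories.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\F=s^n\E$ carry the directions $1,\dots,n$, so that we are working in $s\F$. Let $\K$ be the subobject of the universe of $\F$ defined by
\[
P(A)\df\isCat(A)\times\prod_{k\ge1}\isConst_k(A).
\]
By Theorem~\ref{thm:const}(3), $\K$ is contained in an object that is discrete in direction $k$, for each $k$. So $\K$ is discrete in all directions. Over an object $E$ of $\E$, every family of categories is constant. Theorem~\ref{thm:ncat} thus shows that the $E$-points of $\K$ are the small $(\infty,n)$-categories in $\E_{/E}$.

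By Lemma~\ref{lem:Ssem}, $\Sp_0$ is the category $\Omega$ in $\F$, whose object of objects is the universe of $\F$. The discrete embedding $\F\to s\F$ is conservative and preserves limits, colimits, dependent products and the intervals in directions $1,\dots,n$. So $P$ has the same meaning on objects of $\Omega$ whether it is read in $\F$ or in $s\F$. By Lemma~\ref{lem:sharp}, $\Cat_n^+$ is therefore the full subcategory of $\Omega$ spanned by $\K$. In particular, it is a category in direction $0$.

By Theorem~\ref{thm:omega}, its levels $m_0=0$ and $m_0=1$ are
\[
\K\qquad\text{and}\qquad\sum_{A,B:\K}(A\to B).
\]
The first is discrete. The second is a family over a discrete base whose fibers are exponentials of $n$-uple categories. So both are $n$-uple categories. The higher levels are iterated pullbacks of these two, and hence are $n$-uple categories as well. Thus $\Cat_n^+$ is an $(n+1)$-uple category, and $\Cat_n$ is an $(\infty,n+1)$-category by Proposition~\ref{prop:glob}(1). For $n\le1$, globularity asks for nothing beyond the discreteness of $\K$. This proves (1).

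Since $\K$ is discrete, $\Cat_n$ has the same objects as $\Cat_n^+$. Proposition~\ref{prop:glob}(2) gives
\[
\hom^0_{\Cat_n}(A,B)\simeq\glob(A\to B)=\Fun(A,B).
\]
Composition is inherited from $\Omega$. This proves (2).

A small family over $C$ is classified by a map to $\Cat_n^+$ if and only if it is a left fibration in direction $0$ and its restriction to the level $m_0=0$ is classified by $\K$. This level of $C$ is an object of $\E$, by globularity. So the second condition says that the fibers over objects are $(\infty,n)$-categories. The factorization through $\Cat_n$ is Proposition~\ref{prop:glob}(1). This proves (3).
\end{proof}

Theorems~\ref{thm:catn} and~\ref{thm:dua} prove parts (2) and (3) of the Main Theorem.

\section{Yoneda Lemma for $n$-categories}\label{sec:yoneda}

Relativization turns each synthetic proof about $(\infty,1)$-categories into a proof in higher dimensions. This applies, for instance, to the theory of cocartesian families in \cite{BW}. We carry it out for the covariant Yoneda Lemma, where the result is the enriched Yoneda Lemma. The directions are again numbered $0,\dots,n$.

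\begin{thm}[Yoneda Lemma]\label{thm:yoneda}
Simplicial type theory proves the following for all $n$. Let $C$ be an admissible type that is Segal in direction $0$, let $a:C$, and let $F:C\to\Cat_n^+$. Then evaluation at the identity of $a$ is an equivalence
\[
\Big(\prod_{y:C}\hom^0_C(a,y)\to F(y)\Big)\simeq F(a).
\]
\end{thm}

\begin{proof}
The family $F$ is covariant in direction $0$ by Lemma~\ref{lem:glue}(2). Apply \cite[Theorem 9.1]{RS} in that direction, using Proposition~\ref{prop:rel}.
\end{proof}

\begin{cor}[Meaning in the models]
Let $C$ be a small $(\infty,n+1)$-category in $\E$, let $a$ be an object, and let $F:C\to\Cat_n$. Then $\hom^0_C(a,-)$ is a functor $C\to\Cat_n$, and evaluation is an equivalence of $(\infty,n)$-categories
\[
\hom^0_{\Fun(C,\Cat_n)}\big(\hom^0_C(a,-),F\big)\simeq F(a).
\]
\end{cor}

\begin{proof}
The family $G=\hom^0_C(a,-)$ is covariant in direction $0$ by \cite[Proposition 8.13]{RS}. Its fibers over objects are $(\infty,n)$-categories by Theorem~\ref{thm:ncat}. So it is a functor to $\Cat_n$ by Theorem~\ref{thm:catn}(3).

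The objects $\Fun(C,\Cat_n)$ and $\glob(C\to\Cat_n^+)$ agree, since both represent $Z\mapsto\Map(Z\times C,\Cat_n^+)$ on $(\infty,n+1)$-categories. By Proposition~\ref{prop:glob}(2) and Theorem~\ref{thm:dua}, the left-hand side is therefore the globular part of
\[
\prod_{y:C}\hom^0_{\Cat_n^+}(G(y),F(y))\simeq\prod_{y:C}\big(G(y)\to F(y)\big).
\]
By Theorem~\ref{thm:yoneda} this type is $F(a)$, which is already globular.
\end{proof}

This completes the proof of the Main Theorem.

\end{document}
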